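\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of the claim]}{\end{proof}}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\hull}{hull}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}

\title{The exact threshold for balanced set families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of sets is $r$-balanced if it has $r$ pairwise disjoint nonempty subfamilies with a common union and a common intersection. For all $n\ge1$ and $r\ge2$, we prove that the largest family $\cF\subseteq2^{[n]}$ that is not $r$-balanced has exactly $1+\sum_{i=1}^n\min\{r-1,2^{i-1}\}$ members. The answer is the same if only a common union is required. For $r\ge3$, it follows that a recent theorem of Shangguan, Xu and Yang needs neither its Sperner condition nor its assumption that $r$ is a prime power. Our proof is combinatorial, and its case $r=2$ answers a question of Lindstr\"om.
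\end{abstract}

\section{Introduction}
Write $[n]=\{1,\dots,n\}$ and let $r\ge2$. A family $\cF\subseteq2^{[n]}$ is \emph{$r$-balanced} if it has pairwise disjoint nonempty subfamilies $\cA_1,\dots,\cA_r$ such that
\[
\bigcup_{A\in\cA_1}A=\dots=\bigcup_{A\in\cA_r}A
\qquad\text{and}\qquad
\bigcap_{A\in\cA_1}A=\dots=\bigcap_{A\in\cA_r}A.
\]
The basic problem is to find how many sets force a family to be $r$-balanced.

Its study began with Lindstr\"om~\cite{Lin72} and Tverberg~\cite{Tve71}, who showed that any $(r-1)n+1$ nonempty subsets of $[n]$ include $r$ disjoint nonempty subfamilies with equal unions. Lindstr\"om~\cite{Lin93} then used linear algebra to prove that any $n+2$ subsets form a $2$-balanced family, and he asked for a purely combinatorial proof (see~\cite{Heg26}). For general $r$, Tverberg's theorem~\cite{Tve66}, applied to the characteristic vectors, shows that $(r-1)(n+1)+1$ sets suffice. These bounds are sharp when sets may be repeated: take $r-1$ copies of each singleton and, for the bounds involving intersections, of the empty set. For distinct sets and $r\ge3$ this example is not available, and as far as we know the threshold has remained undetermined.

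Recent work has lowered the bound under extra hypotheses. Heged\"us~\cite{Heg26} proved that $n+1$ sets of equal size form a $2$-balanced family. He conjectured the same for Sperner families, in which no member contains another. Shangguan, Xu and Yang settled this conjecture, and more, with the topological Tverberg theorem.

\begin{theorem}[\cite{SXY26}]\label{thm:sxy}
If $r$ is a prime power, then a Sperner family in $2^{[n]}$ with more than $(r-1)n$ members is $r$-balanced.
\end{theorem}

They point out that their method does not directly reach other values of $r$, and they ask how close the bound is to the truth. We determine the threshold for arbitrary families, for every $n$ and every $r$. For integers $q\ge1$ and $n\ge0$, put
\[
f_q(n)=1+\sum_{i=1}^n\min\{q,2^{i-1}\}.
\]

\begin{theorem}\label{thm:main}
Let $r\ge2$ and $n\ge1$ be integers. Every family $\cF\subseteq2^{[n]}$ with $|\cF|>f_{r-1}(n)$ is $r$-balanced.
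\end{theorem}

The bound is best possible for all $n$ and $r$, even if the condition on intersections is dropped (Proposition~\ref{prop:sharp}). Thus, with $t=\lceil\log_2(r-1)\rceil$ and $n\ge t$, the largest family that is not $r$-balanced has exactly
\[
(r-1)(n-t)+2^t
\]
members. For $r=2,3,4,5$ this is $n+1$, $2n$, $3n-2$ and $4n-4$, respectively. Since $f_q(n)\le2+q(n-1)\le qn$ for $q\ge2$, we obtain the following.

\begin{cor}\label{cor:all}
For every integer $r\ge3$, every family in $2^{[n]}$ with more than $(r-1)n$ members is $r$-balanced. In particular, Theorem~\ref{thm:sxy} holds for all $r\ge2$.
\end{cor}

The case $r=2$ of the last sentence is the result of~\cite{SXY26}, and we do not reprove it.

We now outline the proof. View sets as vertices of the cube $\{0,1\}^n$. Two subfamilies have the same union and the same intersection precisely when they span the same face. In a minimal counterexample $\cF$, each proper face contains few members, and we aim to find $r$ disjoint subfamilies that span the whole cube. Put $q=r-1$. A theorem of Frankl and Kupavskii~\cite{FK24}, which extends the Brace--Daykin theorem~\cite{BD71}, provides one spanning subfamily $\cC$ with at most $f_q(n)-f_{q-1}(n)$ members. So $\cF\setminus\cC$ is $q$-balanced by induction on $r$. Its $q$ subfamilies may span only a proper face, and we try to enlarge them by Hall's theorem.

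This fails if $\cC$ has taken too many of the members outside some face. The heart of the proof is to show that a member of $\cC$ can then be exchanged for a member of $\cF$ closer to that face. If it could not, projecting members of $\cC$ onto a suitable face would create enough new points there to apply induction on $n$. Finally, exchanges towards different faces can undo one another. We avoid this by using supermodularity to select a single face towards which the remaining exchanges are made.

The way we track the room left in each face is in the spirit of the potential method for colour-critical graphs~\cite{KY14}. No linear algebra, convexity or topology is used, which is why the prime factors of $r$ play no role. In particular, the base case (Lemma~\ref{lem:two}) is a combinatorial proof of Lindstr\"om's theorem.

\section{Proof of Theorem~\ref{thm:main}}
Apart from Hall's marriage theorem, the one outside result we need is the following. It is the case $t=1$ of \cite[Theorem~1]{FK24}.

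\begin{theorem}[\cite{FK24}]\label{thm:fk}
Let $n>m\ge2$, and let $\cF\subseteq2^{[n]}$ have union $[n]$ and empty intersection. If $|\cF|>(m+2)2^{n-m-1}$, then some subfamily with at most $m$ members has union $[n]$ and empty intersection.
\end{theorem}

We identify $2^{[n]}$ with $\{0,1\}^n$ and call its elements \emph{points}. A \emph{face} $S$ is obtained by fixing the values of some coordinates, and the other coordinates are \emph{free}. The numbers of free and fixed coordinates are $\dim S$ and $\codim S$. A face is \emph{proper} if it is not the whole cube. The \emph{projection} $\pi_S$ resets the fixed coordinates of a point to their values on $S$. A \emph{half} is a face $\{x:x_a=\varepsilon\}$, and we say that it is a half \emph{in coordinate $a$}. The $\codim S$ halves disjoint from $S$ are the \emph{outer halves} of $S$.

For a nonempty family $\cA$, let $\hull(\cA)$ be the smallest face containing $\cA$. It consists of the sets that lie between the intersection and the union of $\cA$. Hence $\cF$ is $r$-balanced if and only if it has $r$ disjoint nonempty subfamilies with the same hull. Note that $\hull(\cA)\supseteq R$ if and only if $\cA$ meets every half that meets $R$. We call $\cA$ \emph{spanning} if its hull is the whole cube, that is, if it meets all $2n$ halves.

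In the next two lemmas only, points may be repeated, and copies count as different members. The first lemma is a precoloured form of a familiar Hall-type argument for colouring hypergraphs; compare Lov\'asz~\cite{Lov70} and Kostochka and Woodall~\cite{KW01}.

\begin{lemma}\label{lem:extend}
Let $k\ge2$, let $R$ be a face, and let $\cG$ be a finite multiset of points. Let $\cA_1,\dots,\cA_k\subseteq\cG$ be pairwise disjoint, and put $\cW=\cA_1\cup\dots\cup\cA_k$. Suppose that every proper face $S\supseteq R$ satisfies
\begin{equation}\label{eq:hall}
|\cG\setminus(S\cup\cW)|\ge(k-1)\codim S
\qquad\text{and}\qquad
|\cG\setminus S|>(k-1)\codim S.
\end{equation}
Then there are pairwise disjoint $\cB_1,\dots,\cB_k\subseteq\cG$ such that each $\cB_i$ contains $\cA_i$ and meets every outer half of $R$. If $k\ge3$ and $v\in\cG\setminus\cW$ lies in no outer half of $R$ that meets $\cA_1$, then we may also require $v\in\cB_1$.
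\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:extend}]
The union of any $z\ge1$ outer halves of $R$ is the complement of a face $S\supseteq R$ of codimension $z$. By the first inequality in~\eqref{eq:hall} and Hall's theorem, we can choose pairwise disjoint families $\cD_H\subseteq(\cG\setminus\cW)\cap H$ of size $k-1$, one for each outer half $H$.

List the outer halves one at a time, as follows. Let $Z$ be the set of those not yet listed. By the second inequality, some member $u$ of $\cG$ lies in a half $H\in Z$ but in no $\cD_{H'}$ with $H'\in Z$. List $H$ next and put $u_H=u$.

Give colour $i$ to the members of $\cA_i$. Call a member of $\cG$ \emph{spare} if it lies neither in $\cW$ nor in any $\cD_H$, and colour the spare members arbitrarily. Now go through the list. When $H$ is reached, $u_H$ is already coloured, and we give the members of $\cD_H$ the other $k-1$ colours. The colour classes are the required families $\cB_i$.

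Consider the last assertion. If $v$ is spare, give it colour $1$. If $v\in\cD_H$, it is enough to ensure that $u_H$ does not have colour $1$. If $u_H\in\cW$, this holds by the assumption on $v$. If $u_H$ is spare, give it colour $2$. Otherwise $u_H\in\cD_{H'}$ for an earlier half $H'$. Then $k-1\ge2$ colours are available for $u_H$, and we choose one other than $1$.
\end{proof}

Observe that $\cB_i$ is spanning whenever $\hull(\cB_i)\supseteq R$. We first use the lemma to prove the case $r=2$, where $f_1(n)=n+1$.

\begin{lemma}\label{lem:two}
Every multiset of $n+2$ points of $\{0,1\}^n$ is $2$-balanced.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
The case $n=0$ is trivial. Let $\cF$ be a counterexample with $n$ minimal. For each proper face $S$, the number $s(S)=\dim S+1-|\cF\cap S|$ is nonnegative, and
\[
|\cF\setminus S|=\codim S+1+s(S).
\]
Choose a half $H$ for which $d=|\cF\cap H|$ is smallest, and let $H'$ be its complement. Then $d=s(H')+2\ge2$.

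For a face $S\subseteq H'$, let $\cM(S)$ consist of the members $p$ of $\cF\cap H$ with $\pi_{H'}(p)\in S$. Among the faces $S\subseteq H'$ with $|\cM(S)|>s(S)$, one of which is $H'$, choose $S_0$ with $s(S_0)$ smallest. Take $\cM\subseteq\cM(S_0)$ of size $s(S_0)+1$. By the choice of $S_0$, we have $|\cM\cap\cM(S)|\le s(S)+1$ for every face $S\subseteq H'$.

The members of $\cF\cap S_0$ and the projections of the members of $\cM$ form a multiset of $\dim S_0+2$ points in $S_0$. By minimality, it has two disjoint nonempty subfamilies with a common hull $R$. Replace the projections in them by the original members. We obtain disjoint families $\cA_1,\cA_2\subseteq\cF$, whose union we call $\cW$. Let $S\supseteq R$ be a proper face. If $S\not\subseteq H'$, then $\cW\subseteq S$. If $S\subseteq H'$, then $\cW\setminus S\subseteq\cM\cap\cM(S)$. So~\eqref{eq:hall} holds with $k=2$ and $\cG=\cF$.

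Let $\cB_1,\cB_2$ be given by Lemma~\ref{lem:extend}. Each $\cA_i$ meets every half that meets $R$, except possibly $H'$. Hence each $\cB_i$ meets every half except possibly $H'$. They cannot both be spanning, so we may assume that $\cB_1\subseteq H$. As $\cB_2$ meets $H$, we have $|\cB_1|\le d-1$.

Pick $v\in\cF\cap H'$. The family $\cB_1\cup\{v\}$ is spanning. Its complement in $\cF$ meets $H$, because $\cB_2$ does, and meets $H'$, because $d\ge2$. Any other half misses a member of $\cB_1$, so it contains at most $d-1$ members of $\cB_1\cup\{v\}$, while it contains at least $d$ members of $\cF$. Thus the complement is also spanning, a contradiction.
\end{proof}

From now on the points of a family are distinct. Suppose that Theorem~\ref{thm:main} is false. Take a counterexample $\cF$ with $r$ minimal and then with $n$ minimal. Put $q=r-1$, so that $q\ge2$ by Lemma~\ref{lem:two}. We may assume that $|\cF|=f_q(n)+1$. By minimality, the \emph{slack}
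\[
s(S)=f_q(\dim S)-|\cF\cap S|
\]
of every proper face $S$ is nonnegative. In particular, $\cF$ is spanning.

Define $j$ by $2^j\le q<2^{j+1}$. If $n\le j+1$, then $f_q(n)=2^n$, which is impossible. If $n=j+2$, then $|\cF|=2^{n-1}+r$, so $\cF$ contains $r$ complementary pairs and is $r$-balanced. Hence $m:=n-j-1\ge2$. Since
\[
|\cF|>f_{2^j}(n)=(n-j+1)2^j=(m+2)2^{n-m-1},
\]
Theorem~\ref{thm:fk} gives a spanning subfamily with at most $m$ members.

Call a spanning subfamily of $\cF$ of minimum size a \emph{frame}. For a frame $\cC$, define the \emph{excess} of a face $S$ by
\[
e_\cC(S)=|(\cF\setminus\cC)\cap S|-f_{q-1}(\dim S).
\]
The excess of the whole cube does not depend on the frame, and we denote it by $T$. Each index $i\ge j+2$ contributes $1$ to $f_q(n)-f_{q-1}(n)$, so
\[
T=f_q(n)+1-|\cC|-f_{q-1}(n)\ge m+1-|\cC|\ge1.
\]

Call a face $S$ \emph{large} if $2^{\dim S}\ge2q$. A face of positive excess is large, because $f_{q-1}(k)=2^k$ when $2^{k-1}\le q-1$. The common hull of $q$ or more disjoint nonempty families is also large. Indeed, it is not a single point, so each of these families has at least two members.

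On the dimensions of large faces, $f_q$ and $f_{q-1}$ are affine functions with slopes $q$ and $q-1$. Therefore every large proper face $S$ satisfies
\begin{align}
|\cF\setminus S|&=q\codim S+1+s(S),\label{eq:out}\\
|\cF\setminus(\cC\cup S)|&=(q-1)\codim S+T-e_\cC(S).\label{eq:outC}
\end{align}
Write $S\vee S'$ for the hull of $S\cup S'$. If two faces meet, then $\dim S+\dim S'=\dim(S\cap S')+\dim(S\vee S')$. It follows that
\begin{equation}\label{eq:super}
e_\cC(S)+e_\cC(S')\le e_\cC(S\cap S')+e_\cC(S\vee S')
\qquad\text{whenever $S\cap S'$ is a large face.}
\end{equation}

By~\eqref{eq:outC}, the proper faces of excess at least $T$ are the obstacles to applying Lemma~\ref{lem:extend} to $\cF\setminus\cC$ with $k=q$. We remove them by changing the frame. A \emph{move towards a face $R$} replaces a point $p\in\cC$ by a point $p'\in\cF$, subject to two conditions:
\begin{itemize}
\item $p'$ arises from $p$ by changing one or more coordinates that are fixed in $R$ to their values on $R$;
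\item $(\cC\setminus\{p\})\cup\{p'\}$ is spanning.
\end{itemize}
In such a move $p\notin R$. Also $p'\notin\cC$, since $\cC$ has minimum size, and so the result is again a frame. The following claim is the main step of the proof.

\begin{claim}\label{cl:move}
If $\cC$ is a frame and $R$ is a proper face with $e_\cC(R)\ge T$, then $\cC$ admits a move towards $R$.
\end{claim}

\begin{poc}
Suppose that it does not. After flipping coordinates, we may assume that $R=\{x:x_a=0\text{ for all }a\in Y\}$, where $\varnothing\ne Y\subseteq[n]$. Write $p'\prec p$ if $p'$ arises from $p$ by changing one or more coordinates in $Y$ from $1$ to $0$. The face $R$ is large and meets $\cF$. Subtracting~\eqref{eq:outC} from~\eqref{eq:out} gives
\begin{equation}\label{eq:many}
|\cC\setminus R|\ge|Y|+1+s(R).
\end{equation}
This forces $|\cC|\ge3$, since otherwise $|Y|=1$ and $\cC$ misses the half $R$.

We first select the points to be projected. A half $H$ is \emph{private} to $p$ if $\cC\cap H=\{p\}$. Every point of $\cC$ has a private half, by the minimality of $\cC$. As $|\cC|\ge3$, at most one of the two halves in any coordinate is private. Call a point of $\cC$ \emph{marked} if it has a private half in a coordinate outside $Y$. Let $\cP$ be the set of points of $\cC\setminus R$ to which no outer half of $R$ is private. If $p\in\cP$ and $p'\prec p$, then $(\cC\setminus\{p\})\cup\{p'\}$ is spanning. Since no move exists,
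\begin{equation}\label{eq:new}
p'\notin\cF\qquad\text{whenever $p\in\cP$ and $p'\prec p$.}
\end{equation}

At most $|Y|$ points have a private half in a coordinate of $Y$. So, by~\eqref{eq:many}, $\cP$ contains at least $s(R)+1$ marked points. A point of $\cP$ lies in some outer half of $R$, and this half is private to no point. Hence at most $|Y|-1$ outer halves of $R$ are private, and~\eqref{eq:many} gives $|\cP|\ge s(R)+2$. Choose $\cP_1\subseteq\cP$ of size $s(R)+2$ with at most one unmarked point. Choose a marked point $p^*\in\cP_1$, and put $\cP_0=\cP_1\setminus\{p^*\}$. Of any two points of $\cP_1$ one is marked, so they differ in a coordinate outside $Y$.

Next we select the face onto which we project. For a proper face $S$, let
\[
\cM(S)=\{p\in\cP_0:\pi_S(p)\prec p\}.
\]
The projection $\pi_S$ is injective on $\cM(S)$, and by~\eqref{eq:new} its image is disjoint from $\cF$. We have $\cM(R)=\cP_0$, so $|\cM(R)|>s(R)$. Among the proper faces $S$ with $|\cM(S)|>s(S)$, choose $S_0$ with $s(S_0)$ smallest. Take $\cM\subseteq\cM(S_0)$ of size $s(S_0)+1$. Then
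\begin{equation}\label{eq:few}
|\cM\cap\cM(S)|\le s(S)+1\qquad\text{for every proper face $S$.}
\end{equation}
Indeed, either $|\cM(S)|\le s(S)$, or $s(S)\ge s(S_0)=|\cM|-1$.

The family $(\cF\cap S_0)\cup\pi_{S_0}(\cM)$ consists of $f_q(\dim S_0)+1$ distinct points of $S_0$. By the minimality of $n$, it has $r$ disjoint nonempty subfamilies with a common hull $Q\subseteq S_0$. The face $Q$ is large, and each subfamily has at least two members. Replacing projections by the original points gives pairwise disjoint families
\[
\cA_1,\dots,\cA_r\subseteq(\cF\cap Q)\cup\cM
\qquad\text{with}\qquad\hull(\pi_Q(\cA_i))=Q.
\]
Let $\cW$ be their union. Each $p\in\cW\cap\cM$ satisfies $\pi_Q(p)=\pi_{S_0}(p)\prec p$. If $S\supseteq Q$, then $\pi_S$ changes only coordinates that $\pi_Q$ changes, so $\cW\setminus S\subseteq\cM\cap\cM(S)$. By~\eqref{eq:out} and~\eqref{eq:few}, Lemma~\ref{lem:extend} applies to the face $Q$, with $\cG=\cF$ and $k=r$.

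If $\cA_i$ meets $Q$, then $\hull(\cA_i)\supseteq Q$. If this held for every $i$, the lemma would give $r$ disjoint spanning subfamilies of $\cF$. So we may assume that $\cA_1\subseteq\cM$. The points of $\cA_1$ agree with their projections outside $Y$. Hence $\cA_1$ meets every half that is in a coordinate outside $Y$ and meets $Q$. Consequently,
\begin{equation}\label{eq:private}
\parbox{0.8\textwidth}{if a half in a coordinate outside $Y$ is private to a point of $\cC\setminus\cA_1$, then it is disjoint from $Q$.}
\end{equation}
It follows that $\cA_2,\dots,\cA_r$ all meet $Q$. For otherwise one of them would lie in $\cM$ and would contain a marked point $p$. A private half of $p$ in a coordinate outside $Y$ contains $\pi_Q(p)$, contrary to~\eqref{eq:private}.

Suppose that there is a point $v\in(\cF\cap R)\setminus Q$. Then $v\notin\cW$, because $\cM$ is disjoint from $R$. A point of $\cA_1$ differs from its projection onto $Q$ only in coordinates of $Y$ where it has value $1$ and $Q$ has value $0$. The point $v$ has value $0$ in all coordinates of $Y$. Therefore $\hull(\cA_1\cup\{v\})\supseteq Q$, and $v$ lies in no outer half of $Q$ that meets $\cA_1$. As $r\ge3$, the last assertion of Lemma~\ref{lem:extend} gives $r$ disjoint spanning subfamilies of $\cF$, a contradiction.

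We are left with the case $\cF\cap R\subseteq Q$. Then $R'=R\cap Q$ is a nonempty face with $\cF\cap R'=\cF\cap R$. The number $\Delta=\dim R-\dim R'$ counts the coordinates outside $Y$ that are fixed in $Q$. By~\eqref{eq:private}, at most $\Delta$ marked points lie outside $\cA_1$. One of them is $p^*$, so
\[
\Delta\ge1\qquad\text{and}\qquad|\cP_1\setminus\cA_1|\le\Delta+1.
\]
Every $p\in\cA_1$ satisfies $\pi_{R'}(p)=\pi_R(p)\prec p$. Thus $\cA_1\subseteq\cM\cap\cM(R')$, and~\eqref{eq:few} gives $|\cA_1|\le s(R')+1$. Altogether,
\[
s(R)+2=|\cP_1|\le s(R')+\Delta+2.
\]
On the other hand, since $R$ is large,
\[
s(R)-s(R')=f_q(\dim R)-f_q(\dim R-\Delta)\ge q+(\Delta-1)>\Delta.
\]
This contradiction proves the claim.
\end{poc}

We record how a move affects the faces through a given face $R$. Let $d(\cC,R)$ be the sum of the Hamming distances from the points of $\cC$ to $R$. Suppose that $\cC'$ arises from $\cC$ by a move $p\to p'$ towards some face containing $R$. Then $d(\cC',R)<d(\cC,R)$. Moreover, for every face $S\supseteq R$,
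\begin{equation}\label{eq:mono}
p\in S\ \Longrightarrow\ p'\in S,
\end{equation}
since $p$ disagrees with $R$ in each changed coordinate. Hence $e_{\cC'}(S)=e_\cC(S)-1$ if $p'\in S$ and $p\notin S$, and $e_{\cC'}(S)=e_\cC(S)$ otherwise.

The move may increase the excess of faces that do not contain $R$. The next claim finds a face for which such increases do not matter.

\begin{claim}\label{cl:root}
There are a frame $\cC$ and $q$ disjoint nonempty subfamilies of $\cF\setminus\cC$ with a common hull $R$, such that $e_\cC(S)\le T$ for every face $S\supseteq R$.
\end{claim}

\begin{poc}
Say that a frame $\cC$ is \emph{adapted} to a face $R_0$ if $e_\cC(R_0)\ge T$ and $e_\cC(S)\le e_\cC(R_0)$ for all faces $S\supseteq R_0$. Every frame is adapted to the whole cube. Let $R_0$ be a face of smallest dimension that has an adapted frame, and note that $R_0$ is large. Among the frames adapted to $R_0$, choose $\cC$ with $d(\cC,R_0)$ smallest.

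We first show that $E:=e_\cC(R_0)$ equals $T$. Suppose that $E>T$. By~\eqref{eq:super}, the faces that contain $R_0$ and have excess $E$ are closed under $\vee$. Let $S^*$ be the largest of them. It is proper, because the whole cube has excess $T$. By Claim~\ref{cl:move}, there is a move $p\to p'$ towards $S^*$. Let $\cC'$ be the resulting frame. No face containing $R_0$ gains excess. So if the excess of $R_0$ is unchanged, then $\cC'$ is adapted to $R_0$. Otherwise $p'\in R_0$ and $e_{\cC'}(R_0)=E-1\ge T$. Each face containing $R_0$ whose excess was $E$ lies in $S^*$. It therefore contains $p'$ but not $p$, and its excess also drops to $E-1$. Again $\cC'$ is adapted to $R_0$. Both cases contradict the choice of $\cC$.

Thus $e_\cC(R_0)=T$. If $S\cap R_0$ is a large face, then~\eqref{eq:super} gives
\begin{equation}\label{eq:inside}
e_\cC(S)\le e_\cC(S\cap R_0)+e_\cC(S\vee R_0)-T\le e_\cC(S\cap R_0).
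\end{equation}
Let $R_1$ be a face of maximum excess among those contained in $R_0$. Its excess is at least $T$, so it is large, and~\eqref{eq:inside} shows that $\cC$ is adapted to $R_1$. By the choice of $R_0$, we have $R_1=R_0$. Hence every face contained in $R_0$ has excess at most $T$.

Since $T\ge1$, the family $(\cF\setminus\cC)\cap R_0$ has more than $f_{q-1}(\dim R_0)$ members. By the minimality of $r$, it has $q$ disjoint nonempty subfamilies with a common hull $R\subseteq R_0$. The face $R$ is large. So~\eqref{eq:inside} gives $e_\cC(S)\le e_\cC(S\cap R_0)\le T$ for all $S\supseteq R$.
\end{poc}

Fix the face $R$ from Claim~\ref{cl:root}. A \emph{configuration} consists of a frame $\cC$ and pairwise disjoint families $\cA_1,\dots,\cA_q\subseteq\cF\setminus\cC$, with union $\cW$, such that $\hull(\cA_i)\supseteq R$ for all $i$ and
\begin{equation}\label{eq:config}
|\cF\setminus(\cC\cup\cW\cup S)|\ge(q-1)\codim S
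\qquad\text{for every proper face $S\supseteq R$.}
\end{equation}
Claim~\ref{cl:root} and~\eqref{eq:outC} provide a configuration with $\cW\subseteq R$. Among all configurations, choose one with $d(\cC,R)$ smallest.

\begin{claim}\label{cl:strict}
Every proper face $S\supseteq R$ satisfies $|\cF\setminus(\cC\cup S)|>(q-1)\codim S$.
\end{claim}

\begin{poc}
Suppose that the inequality fails for $S^*$. Comparing with~\eqref{eq:config}, we see that equality holds and that $\cW\subseteq S^*$. By~\eqref{eq:outC}, $e_\cC(S^*)=T$. So Claim~\ref{cl:move} gives a move $p\to p'$ towards $S^*$. Let $\cC'$ be the resulting frame. As $d(\cC',R)<d(\cC,R)$, it suffices to complete $\cC'$ to a configuration.

If $p'\notin\cW$, keep all the families $\cA_i$. The family $\cF\setminus(\cC\cup\cW)$ loses $p'$ and gains $p$. By~\eqref{eq:mono}, condition~\eqref{eq:config} is preserved.

If $p'\in\cA_i$, replace $p'$ by $p$ in $\cA_i$. This leaves $\cF\setminus(\cC\cup\cW)$ unchanged, so~\eqref{eq:config} is preserved. It remains to check that the new $\cA_i$ meets every half $H$ that meets $R$. If the coordinate of $H$ is free in $S^*$, this holds because $p$ and $p'$ agree in that coordinate. If it is fixed in $S^*$, then $H\supseteq S^*\supseteq\cA_i\setminus\{p'\}$. The last family is nonempty, since $\dim R\ge1$. So in both cases we obtain a configuration, a contradiction.
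\end{poc}

By~\eqref{eq:config} and Claim~\ref{cl:strict}, we can apply Lemma~\ref{lem:extend} with $\cG=\cF\setminus\cC$ and $k=q$. It extends $\cA_1,\dots,\cA_q$ to $q$ disjoint spanning subfamilies of $\cF\setminus\cC$. Together with $\cC$, they show that $\cF$ is $r$-balanced. This contradiction completes the proof of Theorem~\ref{thm:main}.

\section{Some remarks}
We first show that Theorem~\ref{thm:main} is sharp. The example is a non-uniform version of the construction in~\cite[Section~3]{SXY26}.

\begin{prop}\label{prop:sharp}
For all $r\ge2$ and $n\ge1$, there is a family $\cG\subseteq2^{[n]}$ of size $f_{r-1}(n)$ in which no $r$ pairwise disjoint nonempty subfamilies have equal unions.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Exactly $2^{i-1}$ subsets of $[n]$ have maximum $i$. Let $\cG$ consist of the empty set and, for each $i\in[n]$, any $\min\{r-1,2^{i-1}\}$ of these subsets. Suppose that $r$ disjoint nonempty subfamilies have the same union $U$. Only one of them can contain the empty set, so $U\ne\varnothing$. Each of the $r$ subfamilies then has a member whose maximum is $\max U$. But $\cG$ has at most $r-1$ such members.
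\end{proof}

So equal unions alone have the same threshold as equal unions together with equal intersections.

When $r-1=2^j$ and $n\ge j+3$, one choice in this construction is the family of all sets with at most one element outside $[j]$. This family is also extremal in the Brace--Daykin theorem and in Theorem~\ref{thm:fk}, with $m=n-j-1$. Those theorems find one small spanning subfamily. Our result has the following counterpart, which finds many disjoint ones.

\begin{prop}\label{prop:partition}
Let $r\ge2$, $n\ge1$ and $\cF\subseteq2^{[n]}$. Suppose that for every nonempty $Y\subseteq[n]$ and every $Z\subseteq Y$,
\[
|\{F\in\cF:F\cap Y\ne Z\}|>f_{r-1}(n)-f_{r-1}(n-|Y|).
\]
Then $\cF$ can be partitioned into $r$ subfamilies, each with union $[n]$ and empty intersection.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:partition}]
The family $\cF$ is nonempty, and taking $Y=[n]$ and $Z\in\cF$ gives $|\cF|>f_{r-1}(n)$. By Theorem~\ref{thm:main}, there are $r$ disjoint nonempty subfamilies with a common hull $R$. Since $2^{\dim R}\ge2r$, the hypothesis gives $|\cF\setminus S|>(r-1)\codim S$ for every proper face $S\supseteq R$. The subfamilies lie in $R$, so Lemma~\ref{lem:extend} extends them to $r$ disjoint spanning subfamilies. Any remaining members can be distributed arbitrarily.
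\end{proof}

Finally, we return to Sperner families. Let $r\ge3$, $t=\lceil\log_2(r-1)\rceil$ and $n\ge2t$. The construction in~\cite{SXY26} and Theorem~\ref{thm:main} show that the largest Sperner family that is not $r$-balanced has size between $(r-1)(n-2t)$ and $(r-1)(n-t)+2^t$. We have not determined its exact size. Our induction does not stay within Sperner families, because the projected points added in Claim~\ref{cl:move} can be comparable with members of the family.

\end{document}
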